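\documentclass[a4paper,11pt,oneside,reqno]{amsproc}
\allowdisplaybreaks[3]
\usepackage{amsmath,amssymb,amsthm,lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[]{Asymptotic profiles of the principal Robin eigenvalue on Lipschitz and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-F_\Omega(\beta)$ be the principal eigenvalue of the Laplacian on a bounded Lipschitz domain $\Omega\subset\mathbb{R}^n$ with the boundary condition $\partial_\nu u=\beta u$. Dietze and Pankrashkin showed that $F_\Omega(\beta)/\beta^2$ may have no limit as $\beta\to+\infty$. We determine all possible asymptotic behaviors of $F_\Omega$ up to a constant factor: they are those of the uniformly convex functions of quadratic growth. We show that the set of accumulation points of $F_\Omega(\beta)/\beta^2$ can be any compact interval in $[1,\infty)$. Finally, we prove that the limit exists for all bounded convex domains in $\mathbb{R}^n$ if and only if $n\le3$.
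\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be a Lipschitz domain (bounded, or lying below the graph of a Lipschitz function) with outer unit normal $\nu$. We write $R^\alpha_\Omega$ for the Laplacian with the Robin condition $\partial_\nu u+\alpha u=0$. Only negative $\alpha$ will occur, so we put $\beta=-\alpha>0$ and work with the form
\[
p^\beta_\Omega(u):=\beta\int_{\partial\Omega}u^2\dd\sigma-\int_\Omega|\nabla u|^2\dd x
\]
on real-valued functions $u\in H^1(\Omega)$. Our object of study is
\[
F_\Omega(\beta):=-\inf\spec R^{-\beta}_\Omega=\sup_{u\ne0}\frac{p^\beta_\Omega(u)}{\|u\|^2},
\]
where $\|\cdot\|$ is the norm of $L^2(\Omega)$. For bounded $\Omega$, the $j$-th eigenvalue of $R^{-\beta}_\Omega$ is denoted by $-F_{\Omega,j}(\beta)$. If $\Omega$ is a cone, then $F_\Omega(\beta)=F_\Omega(1)\beta^2$.

The regime $\beta\to\infty$ was first considered in connection with reaction-diffusion equations \cite{los}. On a bounded Lipschitz domain the function $F_\Omega$ is convex and real analytic, and
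\begin{equation}\label{eq-known}
\beta^2\le F_\Omega(\beta)\le C\beta^2\quad\text{for large }\beta,
\end{equation}
see \cite[Prop.~4.12]{BFK} and \cite[Lem.~2.7]{kobp}. For $C^1$ domains the ratio $F_\Omega(\beta)/\beta^2$ tends to $1$ \cite{lz}, and so does the corresponding ratio for every higher eigenvalue \cite{dk}. For piecewise smooth and corner domains, Levitin and Parnovski \cite{LP} and Bruneau and Popoff \cite{bp} proved that
\begin{equation}\label{eq-cone}
\lim_{\beta\to\infty}\frac{F_\Omega(\beta)}{\beta^2}=\sup_{z\in\partial\Omega}F_{\Pi_z}(1),
\end{equation}
where $\Pi_z$ is the tangent cone to $\Omega$ at $z$. The exteriors of convex domains were recently treated in \cite{bkmp}.

Bucur, Freitas and Kennedy \cite[Open question 4.17]{BFK} asked whether the limit exists for every bounded Lipschitz domain. Dietze and Pankrashkin \cite[Thm.~1]{DP} constructed a non-convex planar domain for which the ratio visits two disjoint intervals along two sequences of parameters. We know of no stronger result in this direction. Two questions remain: which behaviors can occur, and does convexity of the domain restore the limit?

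Call a function $G:(0,\infty)\to\RR$ \emph{admissible} if $G(\beta)=O(\beta^2)$ as $\beta\to\infty$ and, for some $c>0$, the function $G(\beta)-c\beta^2$ is convex on some half-line $[\beta_*,\infty)$.

\begin{theorem}[All profiles up to a constant factor]\label{thm1}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For every bounded Lipschitz domain $\Omega\subset\RR^n$ the function $F_\Omega$ is admissible.
\item[(ii)] Let $G$ be admissible. For every sufficiently large $K>0$ there is a bounded Lipschitz domain $\Omega\subset\RR^n$ such that, for each $j\in\NN$,
\[
F_{\Omega,j}(\beta)=K\,G(\beta)+O(\beta^{19/10})\quad\text{as }\beta\to\infty.
\]
\end{itemize}
\end{theorem}

For example, if $\gamma\ne0$, then $F_\Omega(\beta)/\beta^2$ can be asymptotic to a positive multiple of $1+A\sin(\gamma\log\beta)$ if and only if
\begin{equation}\label{eq-threshold}
A^2(1+\gamma^2)(4+\gamma^2)<4 .
\end{equation}
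The factor $K$ cannot be omitted in general, because of the lower bound in \eqref{eq-known}. It is not needed if the profile changes slowly.

\begin{theorem}[Slowly varying profiles]\label{thm2}
Let $n\ge2$ and $L>0$. Let $f:(0,\infty)\to[1,1+L^2]$ satisfy $f(s\beta)-f(\beta)\to0$ as $\beta\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$. Then there is a bounded Lipschitz domain $\Omega\subset\RR^n$ such that, for each $j\in\NN$,
\[
F_{\Omega,j}(\beta)/\beta^2=f(\beta)+o(1)\quad\text{as }\beta\to\infty.
\]
For $n=2$, the boundary of $\Omega$ is locally the graph of an $L$-Lipschitz function, is $C^\infty$ except at one point, and has a tangent line at every point.
\end{theorem}

\begin{corollary}\label{cor3}
In each dimension $n\ge2$, the sets of accumulation points of $F_\Omega(\beta)/\beta^2$ as $\beta\to\infty$, with $\Omega$ a bounded Lipschitz domain, are exactly the nonempty compact intervals contained in $[1,\infty)$.
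\end{corollary}

The answer to the second question depends on the dimension.

\begin{theorem}[Convex domains]\label{thm3}
\leavevmode
\begin{itemize}
\item[(i)] If $n\in\{2,3\}$, then \eqref{eq-cone} holds for every bounded convex domain $\Omega\subset\RR^n$.
\item[(ii)] If $n\ge4$, then there is a bounded convex domain $\Omega\subset\RR^n$ for which $F_\Omega(\beta)/\beta^2$ has no limit as $\beta\to\infty$.
\end{itemize}
\end{theorem}

We take from \cite{DP} the idea of placing smaller and smaller bumps along a straight line, the passage to a bounded domain, and the rounded triangular bumps used for Theorem~\ref{thm2}. In \cite{DP} one bump at a time is active. Here the bumps have densely spaced scales, and the prescribed function is obtained as the envelope of their eigenvalue curves. For Theorem~\ref{thm1} we need thin fins whose eigenvalue curves touch $KG$ from below. Theorem~\ref{thm3} rests on a blow-up argument in the spirit of \cite{LP,bp}, and its second part uses that $F_\Pi(1)$ is not monotone under inclusion of convex cones in $\RR^3$. This lack of monotonicity is suggested by the asymptotics for sharp cones in \cite{pv}.

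Section~\ref{sec2} contains the building blocks, a gluing procedure and the blow-up lemma. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}, and Theorem~\ref{thm3} in Section~\ref{sec4}.

\section{Preparatory constructions}\label{sec2}

\subsection{Elementary estimates}

For a Lipschitz function $h:\RR^{n-1}\to\RR$ we write $U_h:=\{(x,y):y<h(x)\}$ and $F_h:=F_{U_h}$. The substitution $v(x,t)=u(x,h(x)-t)$, $t>0$, preserves the $L^2$ norm and gives
\begin{multline}\label{eq-flat}
p^\beta_{U_h}(u)=\beta\int\sqrt{1+|\nabla h|^2}\,v(x,0)^2\dd x\\
-\iint\big(|\nabla_xv+\partial_tv\,\nabla h|^2+|\partial_tv|^2\big)\dd x\dd t .
\end{multline}
We shall use the scaling law $F_{cU}(\beta)=c^{-2}F_U(c\beta)$ and the IMS localization formula: if $\sum\chi_i^2=1$, then
\begin{equation}\label{eq-ims}
p^\beta_U(u)=\sum_ip^\beta_U(\chi_iu)+\int_U\sum_i|\nabla\chi_i|^2u^2 .
\end{equation}
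A planar sector $S$ of opening $2\theta\le\pi$ has $F_S(1)=1/\sin^2\theta$, see \cite[Sec.~2]{LP}. By separation of variables the same holds for the wedge $S\times\RR^{n-2}$.

The following inequality is standard.

\begin{lemma}\label{lem-field}
If $X$ is a bounded Lipschitz vector field on $\overline U$ with $X\cdot\nu\ge\beta$ a.e.\ on $\partial U$, then $F_U(\beta)\le\sup_U(\diver X+|X|^2)$.
\end{lemma}

\begin{proof}
We have $\beta\int_{\partial U}u^2\le\int_U\diver(u^2X)$ and $2uX\cdot\nabla u\le|X|^2u^2+|\nabla u|^2$.
\end{proof}

Taking $X=\beta\widetilde\nu$, where $\widetilde\nu$ is a smooth extension of $\nu$ with $|\widetilde\nu|\le1$, one obtains $F_U(\beta)\le\beta^2+C\beta$ for bounded smooth $U$, and for $U=U_h$ with $h\in C_c^\infty(\RR)$. A constant vertical field gives
\begin{equation}\label{eq-lip}
F_h(\beta)\le(1+L^2)\beta^2\quad\text{if $h$ is $L$-Lipschitz.}
\end{equation}
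In the opposite direction, suppose that a planar domain contains the square $(0,d)\times(-d,0)$ and that the upper side of the square lies on the boundary. Then
\begin{equation}\label{eq-square}
u=e^{\beta y}\sin\frac{\pi x}{d}\cos\frac{\pi y}{2d}\quad\text{satisfies}\quad
p^\beta(u)\ge(\beta^2-2\pi^2d^{-2})\|u\|^2,
\end{equation}
where $u$ is extended by zero. In particular, $F_h(\beta)\ge\beta^2$ if $h:\RR\to\RR$ has compact support. For such $h$, convexity of $F_h$ and \eqref{eq-lip} imply
\begin{equation}\label{eq-equi}
0\le F_h(\beta')-F_h(\beta)\le4(1+L^2)\beta'(\beta'-\beta),\qquad0<\beta<\beta'.
\end{equation}

\begin{lemma}\label{lem-sparse}
Let $\kappa,\vartheta>0$, and let $S\subset\RR$ be measurable with $|S\cap I|\le\vartheta|I|$ for all intervals $I$ of length $1/\kappa$.
\begin{itemize}
\item[(a)] For $v\in H^1(\RR\times(0,\infty))$ one has, with an absolute constant $C$,
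\[
\int_Sv(x,0)^2\dd x\le C\vartheta^{1/2}\kappa^{-1}\big(\|\nabla v\|^2+\kappa^2\|v\|^2\big).
\]
\item[(b)] If $h:\RR\to\RR$ is $L$-Lipschitz and $h'=0$ a.e.\ outside $S$, then $F_h(\kappa)\le(1+C_L\vartheta^{1/2})\kappa^2$, with $C_L$ depending only on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may assume $\kappa=1$. For (a), apply the Cauchy--Schwarz inequality on each unit interval $I$, use the boundedness of the trace map $H^1(I\times(0,1))\to L^4(I)$, and sum.

For (b), take $v$ as in \eqref{eq-flat}. By (a), with $\eta=C'_L\vartheta^{1/2}$,
\[
\int_{\partial U_h}u^2\dd\sigma\le\int_\RR v(x,0)^2\dd x+\eta\big(\|\nabla u\|^2+\|u\|^2\big).
\]
If $\eta\le1/2$, the first term on the right is at most
\[
2\|u\|\|\nabla u\|\le(1-\eta)\|\nabla u\|^2+(1-\eta)^{-1}\|u\|^2,
\]
so $F_h(1)\le1+3\eta$. If $\eta>1/2$, use \eqref{eq-lip}.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop-glue}
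Let $n\ge2$ and $k_0\ge10$. For $k\ge k_0$ let $h_k:\RR\to\RR$ be $L$-Lipschitz and supported in $[-k^{-3},k^{-3}]$. There is a bounded Lipschitz domain $\Omega\subset\RR^n$ with the following property. For each $j\in\NN$ there is $C>0$ such that, for large $\beta$ and $m=\lceil\beta^{1/4}\rceil$,
\[
\min_{m\le k<m+j}F_{h_k}(\beta)-C\beta\le F_{\Omega,j}(\beta)\le\sup_kF_{h_k}(\beta)+C\beta^{19/10}.
\]
\end{proposition}

\begin{proof}
The intervals $J_k:=\{|x-1/k|\le k^{-2}/3\}$ are disjoint. The function $h_k(\cdot-1/k)$ is supported in $S_k:=\{|x-1/k|\le k^{-3}\}$, which lies in the middle half of $J_k$. Hence
\begin{equation}\label{eq-h}
h(x):=\sum_{k\ge k_0}h_k(x-1/k)
\end{equation}
is $L$-Lipschitz and supported in $[0,1]$. Let $Z:=(-2,2)\times(-L-2,L+2)$. Choose a bounded smooth domain $\widetilde\omega$ that coincides with $\{y<0\}$ in $Z$, and put $\omega:=(\widetilde\omega\setminus Z)\cup(U_h\cap Z)$. We first prove the claim for $n=2$, with $\Omega=\omega$.

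\emph{Upper bound.} A fixed partition of unity in \eqref{eq-ims} gives
\[
F_\omega\le\max\{F_h,F_{\widetilde\omega}\}+C\le F_h+C\beta .
\]
Let $N:=\lfloor\beta^{2/5}\rfloor$. Choose functions $\chi_k(x)$, $k_0\le k\le N$, supported in $J_k$ and equal to $1$ on the middle half of $J_k$, and a function $\chi_0(x)$, such that $\sum\chi_k^2=1$ and $\sum|\chi_k'|^2\le CN^4$. Then \eqref{eq-ims} yields
\[
F_h\le\max\Big\{\max_{k\le N}F_{h_k},\,F_g\Big\}+C\beta^{8/5},\qquad g:=\sum_{k>N}h_k(\cdot-1/k).
\]
Let $S:=\bigcup_{k>N}S_k$ and let $I$ be an interval of length $1/\beta$. With at most two exceptions, $S_k\cap I\ne\emptyset$ implies $J_k\subset I$. Since $|S_k|=3|J_k|/k$,
\[
|S\cap I|\le3|I|/N+4N^{-3}\le C\beta^{-1/5}|I| .
\]
Lemma~\ref{lem-sparse}(b) gives $F_g(\beta)\le\beta^2+C\beta^{19/10}$. As $F_{h_k}(\beta)\ge\beta^2$, the upper bound follows.

\emph{Lower bound.} Let $F^k$ be the supremum of $p^\beta_\omega(u)/\|u\|^2$ over the functions supported in $Z_k:=Z\cap(J_k\times\RR)$. In $Z_k$ the domain $\omega$ coincides with the translate of $U_{h_k}$ by $(1/k,0)$. Apply \eqref{eq-ims} to this translate, with one function supported in $Z_k$ and the other vanishing near $S_k\times[-L,L]$. This gives
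\[
F_{h_k}(\beta)\le\max\{F^k,\beta^2\}+Ck^4 .
\]
On the other hand $F^k\ge\beta^2-Ck^4$, by \eqref{eq-square} on the flat part of the boundary in $Z_k$. Thus $F^k\ge F_{h_k}(\beta)-Ck^4$. For $m\le k<m+j$ we have $k^4=O(\beta)$, and the sets $Z_k$ are disjoint. The min-max principle gives the lower bound.

\emph{Higher dimensions.} For $n\ge3$, translate $\omega$ into $\{y>1\}$ and set
\[
\Omega:=\{(x,z)\in\RR\times\RR^{n-1}:(x,|z|)\in\omega\}.
\]
In cylindrical coordinates with $y=|z|$, put $v=y^{(n-2)/2}u$. This removes the weight $y^{n-2}$ from the $L^2$ norm and from the boundary integral. For a fixed angular variable, the weighted integral of $|\partial_xu|^2+|\partial_yu|^2$ over $\omega$ differs from $\|\nabla v\|^2$ by at most
\[
\beta^{-1}\|\nabla v\|^2+C\beta\|v\|^2\le-2\beta^{-1}p^\beta_\omega(v)+C'\beta\|v\|^2 .
\]
Here we used $\|\nabla v\|^2=p_\omega^{2\beta}(v)-2p_\omega^\beta(v)$ and \eqref{eq-known}. Dropping the angular derivatives gives $F_\Omega\le F_\omega+C\beta$. Restricting to rotation invariant functions gives $F_{\Omega,j}\ge F_{\omega,j}-C\beta$.
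\end{proof}

\subsection{Two families of building blocks}

The first family is that of \cite[Sec.~2]{DP}. We include a short proof in the form needed here.

\begin{lemma}\label{lem-tent}
For $\lambda\ge1$ and $\delta>0$ there is $g\in C_c^\infty(\RR)$ such that $|g'|\le\sqrt{\lambda-1}$, $F_g(1)\ge\lambda-\delta$, and $F_g(s)/s^2\to1$ both as $s\to0$ and as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $g_i$ be a mollification of $(i-\sqrt{\lambda-1}\,|x|)_+$ at scale $1/i$; for $\lambda=1$ take $g_i=0$. Then $g_i'$ converges boundedly and a.e.\ to the derivative of $-\sqrt{\lambda-1}\,|x|$. The subgraph of the latter function is a sector with $F(1)=\lambda$. Fixing $v$ in \eqref{eq-flat}, we obtain $\liminf F_{g_i}(1)\ge\lambda$, so we take $g=g_i$ with large $i$. The two limits follow from $F_g(s)\ge s^2$, from Lemma~\ref{lem-sparse}(b) with $\vartheta=O(s)$, and from $F_g(s)\le s^2+Cs$.
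\end{proof}

For $0<c<C_1$ let $\mathcal G(c,C_1)$ be the class of functions $G$ on $[0,\infty)$ such that $G(s)-cs^2$ is convex and $cs^2\le G(s)\le C_1s^2$.

\begin{proposition}\label{prop-fin}
Let $0<c<C_1$. For every sufficiently small $\eps>0$ there is $L>0$ with the following property. For each $G\in\mathcal G(c,C_1)$ there is an $L$-Lipschitz function $h$, supported in $[-1,1]$, such that
\[
F_h(\eps s)\le G(s)\ \text{ for all }s>0,\qquad F_h(\eps)=G(1).
\]
\end{proposition}

\begin{proof}
Let $(a,b)$ range over the compact set
\[
\mathcal P:=\{a\ge c/2,\ b-a\ge c/2,\ b\le5C_1\}.
\]
All constants below depend only on $c$ and $C_1$, and $o(1)$ refers to $\eps\to0$, uniformly on $\mathcal P$. Put
\[
\ell:=\frac{\pi}{2\sqrt a},\qquad w:=\frac\eps b,\qquad
h(x):=\ell\min\big\{1,\ \eps^{-1}(1-|x|/w)_+\big\}.
\]
For a fixed small $\eps$, these functions are uniformly Lipschitz and supported in $[-1,1]$. The domain $U_h$ is the lower half-plane with the thin trapezoid
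\[
T:=\{0\le y<\ell,\ |x|<w(y)\},\qquad w(y):=w\cdot(1-\eps y/\ell),
\]
attached. Denote by $\|\cdot\|_T$ the norm of $L^2(T)$, and write
\[
D(u):=\|\nabla u\|^2,\quad\|u\|_1^2:=D(u)+\|u\|^2,\quad Q(u):=\eps\int_{\partial U_h}u^2\dd\sigma .
\]
Then $\Phi(s):=F_h(\eps s)$ is the supremum of $sQ(u)-D(u)$ over $\|u\|=1$.

\emph{Step 1: two inequalities.} Integrating $\partial_x(xu^2/w(y))$ over $T$ gives
\[
\int_0^\ell\big(u(w(y),y)^2+u(-w(y),y)^2\big)\dd y=\iint_T\frac{u^2+2xu\,\partial_xu}{w(y)}\dd x\dd y .
\]
The integral $\int_{\partial U_h}u^2\dd\sigma$ exceeds the left-hand side by a number between $0$ and $\int_\RR u(x,h(x))^2\dd x\le2\|u\|\|\nabla u\|$. Since $b\le\eps/w(y)\le b(1+2\eps)$,
\begin{equation}\label{eq-Q}
\big|Q(u)-b\|u\|_T^2\big|\le2\eps b\|u\|_T^2+4\eps\|u\|\|\nabla u\| .
\end{equation}

Next, let $\bar u$ be the mean of $u$ over the base $(-w,w)\times\{0\}$. Lemma~\ref{lem-sparse}(a) in the lower half-plane, with $\vartheta=2w\kappa$, gives for all $\kappa>0$
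\begin{equation}\label{eq-mean}
\|\bar u\|_T^2\le\ell\int_{-w}^wu(x,0)^2\dd x\le C(\eps/\kappa)^{1/2}\big(D(u)+\kappa^2\|u\|^2\big).
\end{equation}
The map $(x,y)\mapsto(x(1-\eps y/\ell),y)$ sends the rectangle $(-w,w)\times[0,\ell)$ onto $T$, fixes the base, and has differential $I+O(\eps)$. On this rectangle, consider the Dirichlet integral on functions with zero mean over the base. By separation of variables, its two lowest eigenvalues are $a$ and $9a$ when $\eps$ is small. Therefore
\begin{equation}\label{eq-poinc}
a\|u-\bar u\|_T^2\le(1+C\eps)D(u),
\end{equation}
and $a$ can be replaced by $9a$ for $u$ in a subspace $\mathcal H\subset H^1(U_h)$ of codimension one. Together with \eqref{eq-mean} for $\kappa=1$ this gives
\begin{equation}\label{eq-poinc2}
a\|u\|_T^2\le D(u)+o(1)\|u\|_1^2,
\end{equation}
again with $9a$ in place of $a$ on $\mathcal H$.

\emph{Step 2: the global shape of $\Phi$.} By \eqref{eq-Q},
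\[
sQ(u)\le2bs\|u\|_T^2+\tfrac12D(u)+8\eps^2s^2\|u\|^2 .
\]
In particular $\Phi(s)\le2bs+8\eps^2s^2$. Moreover, \eqref{eq-poinc} and \eqref{eq-mean} with $\kappa=s$ show that
\[
s\|u\|_T^2\le CsD(u)+C(\eps s)^{1/2}\big(D(u)+s^2\|u\|^2\big),
\]
so $\Phi(s)\le C\eps^{1/2}s^2$ for all $s$ below a fixed threshold. Thus there are $0<s_0<1<s_1$, independent of $\eps$, such that for small $\eps$
\begin{equation}\label{eq-far}
\Phi(s)\le cs^2\quad\text{for }s\notin[s_0,s_1].
\end{equation}
For $s\le s_1$ and $\|u\|=1$, the bounds \eqref{eq-Q} and \eqref{eq-poinc2} give
\begin{equation}\label{eq-main}
sQ(u)-D(u)\le(bs-a)\|u\|_T^2+o(1),
\end{equation}
with $9a$ in place of $a$ on $\mathcal H$. The function equal to $\sin(\sqrt a\,y)$ in $T$ and to zero elsewhere shows that $\Phi(s)\ge bs-a-o(1)$. As $\Phi\ge0$, we conclude that
\begin{equation}\label{eq-limit}
\Phi(s)=(bs-a)_++o(1)\quad\text{uniformly for }s\in[s_0,s_1].
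\end{equation}

\emph{Step 3: $\Phi$ is almost affine near $s=1$.} We have $\Phi(1)=b-a+o(1)$, whereas the supremum of $Q-D$ over unit vectors of $\mathcal H$ is at most $(b-9a)_++o(1)$. By the min-max principle, $-\Phi(1)$ is a simple eigenvalue, separated from the rest of the spectrum by a gap independent of $\eps$. Let $u_0$ be a normalized eigenfunction and set
\[
A(u):=D(u)-Q(u)+\Phi(1)\|u\|^2 .
\]
Since $Q(u)\le\frac12D(u)+C\|u\|^2$, we have $\|u_0\|_1\le C$, and the gap gives
\[
A(v)\ge c'\|v\|_1^2\quad\text{for }v\perp u_0,
\]
with a fixed $c'>0$. By \eqref{eq-main}, $\|u_0\|_T^2=1-o(1)$. Hence $P:=Q(u_0)=b+o(1)$ by \eqref{eq-Q}. Polarizing \eqref{eq-Q}, we obtain for $v\perp u_0$
\begin{align*}
Q(u_0,v)&=b\iint_Tu_0v+o(1)\|v\|_1\\
&=-b\iint_{U_h\setminus T}u_0v+o(1)\|v\|_1=o(1)\|v\|_1 .
\end{align*}
For $u=tu_0+v$ with $v\perp u_0$ and $\tau\in\RR$ it follows that
\begin{align*}
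(1+\tau)Q(u)&-D(u)-\big(\Phi(1)+\tau P\big)\|u\|^2\\
&=-A(v)+\tau\big(2tQ(u_0,v)+Q(v)-P\|v\|^2\big)\\
&\le-(c'-C|\tau|)\|v\|_1^2+o(1)|\tau t|\,\|v\|_1 .
\end{align*}
The last line is at most $o(1)\tau^2t^2$ if $|\tau|\le\tau_0:=\min\{c'/(2C),1/2\}$. Using also $u_0$ as a test function, we arrive at
\begin{equation}\label{eq-near}
0\le\Phi(1+\tau)-\Phi(1)-\tau P\le o(1)\tau^2\quad\text{for }|\tau|\le\tau_0 .
\end{equation}
In particular, $\Phi'(1)=P=b+o(1)$.

\emph{Step 4: choice of $(a,b)$.} Let $G\in\mathcal G(c,C_1)$. Let $b_0$ be the right derivative of $G$ at $1$, and $a_0:=b_0-G(1)$. Then
\begin{equation}\label{eq-G}
G(s)\ge\max\{cs^2,\ b_0s-a_0+c(s-1)^2\}.
\end{equation}
Taking $s=0$ gives $a_0\ge c$. Also $b_0-a_0\ge c$ and $b_0\le G(2)\le4C_1$. Hence $\mathcal P$ contains the closed square with center $z_0=(a_0,b_0)$ and side $c/2$.

Fix a small $\eps$. The domains $U_h$ for two nearby values of $(a,b)$ are related by a diagonal linear map close to the identity, so each $\Phi(s)$ depends continuously on $(a,b)$. The functions $\Phi$ are convex and differentiable at $1$, so $\Phi'(1)$ is continuous in $(a,b)$ as well. The map
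\[
\Psi(a,b):=\big(\Phi'(1)-\Phi(1),\ \Phi'(1)\big)=(a,b)+o(1)
\]
is therefore continuous. Brouwer's theorem, applied to $z\mapsto z_0+z-\Psi(z)$ on the square, provides $(a,b)=z_0+o(1)$ with $\Phi(1)=G(1)$ and $\Phi'(1)=b_0$.

It remains to check that $\Phi\le G$ for this choice. For $|s-1|\le\tau_0$ this follows from \eqref{eq-near} and \eqref{eq-G}, and for $s\notin[s_0,s_1]$ from \eqref{eq-far}. For all other $s$ we have
\[
G(s)\ge(b_0s-a_0)_++c\min\{s_0^2,\tau_0^2\},
\]
and \eqref{eq-limit} applies. All smallness conditions on $\eps$ are independent of $G$.
\end{proof}

\subsection{Blow-ups of convex domains}

Let $\Omega$ be a convex domain, let $\beta_k\to\infty$, and let $z_k\in\partial\Omega$ converge to $z$. In suitable coordinates, $\Omega$ coincides near $z$ with the subgraph of a concave Lipschitz function. So $\beta_k(\Omega-z_k)$ coincides, on balls about the origin with radii tending to infinity, with $U_{g_k}$, where the $g_k$ are concave and uniformly Lipschitz, and $g_k(0)=0$. If $g_k\to g$ locally uniformly, which always holds along a subsequence, we write $\beta_k(\Omega-z_k)\to U:=U_g$.

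In this case $\nabla g_k\to\nabla g$ a.e.\ \cite[Thm.~24.5]{rock}. Consequently, \emph{almost every normal of $U$ is a limit of normals of $\Omega$ taken at points $z_k+O(1/\beta_k)$.} We call $U$ a \emph{blow-up along} $(\beta_k)$ if it arises in this way from a subsequence of $(\beta_k)$.

\begin{lemma}\label{lem-blow}
\leavevmode
\begin{itemize}
\item[(a)] If $\beta_k(\Omega-z_k)\to U$, then $\liminf F_\Omega(\beta_k)/\beta_k^2\ge F_U(1)$.
\item[(b)] If $\Omega$ is bounded, then $\limsup F_\Omega(\beta_k)/\beta_k^2\le\sup F_U(1)$, where the supremum is taken over all blow-ups $U$ along $(\beta_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), fix $v$ with bounded support in \eqref{eq-flat} and use dominated convergence.

For (b), pass to a subsequence along which the upper limit is a limit, and fix a large $R$. Apply \eqref{eq-ims} to the ground state, with a partition of unity at scale $R/\beta_k$. This gives normalized functions $u_k$, each supported in a ball of radius $R/\beta_k$, with
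\[
p_\Omega^{\beta_k}(u_k)\ge F_\Omega(\beta_k)-C\beta_k^2/R^2>0 .
\]
By positivity, the ball contains a point $z_k\in\partial\Omega$. Along a further subsequence, $\beta_k(\Omega-z_k)\to U=U_g$.

Rescale and flatten $u_k$ to obtain normalized functions $v_k$ on the half-space, supported in a fixed bounded set. They are bounded in $H^1$, by \eqref{eq-known} and $\|\nabla u\|^2=p^{2\beta}(u)-2p^\beta(u)$. So we may assume that $v_k\to v$ weakly in $H^1$ and strongly in $L^2$, and that the traces converge in $L^2$. The boundary terms in \eqref{eq-flat} then converge. Moreover $\nabla_xv_k+\partial_tv_k\nabla g_k$ converges weakly in $L^2$ to $\nabla_xv+\partial_tv\nabla g$. Weak lower semicontinuity of the norm gives $\lim F_\Omega(\beta_k)/\beta_k^2\le F_U(1)+C/R^2$. Now let $R\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

\subsection{Uniform convexity}

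We prove Theorem~\ref{thm1}(i). Write $F=F_\Omega$. The lowest eigenvalue is simple, so $F$ is real analytic, and
\[
F'(\beta)=B:=\int_{\partial\Omega}u^2\dd\sigma,
\]
where $u$ is the normalized ground state \cite[Chap.~VII]{kato}. In view of \eqref{eq-known}, it suffices to bound $F''$ from below by a positive constant for large $\beta$.

From $F(\beta)=\beta B-\|\nabla u\|^2$, convexity and \eqref{eq-known} we get
\[
\beta\le B\le F(2\beta)/\beta\le C\beta,\qquad\|\nabla u\|^2\le C\beta^2 .
\]
Let $\Omega_d:=\{x\in\Omega:\dist(x,\partial\Omega)<d\}$. Integration along vertical segments in Lipschitz charts gives, for small $d$,
\[
\int_{\Omega_d}u^2\le C\big(dB+d^2\|\nabla u\|^2\big).
\]
Hence there is $\delta>0$ such that $\int_{\Omega_d}u^2\le1/2$ for $d=\delta/\beta$ and all large $\beta$. Set $\psi:=(1-\dist(\cdot,\partial\Omega)/d)_+$, so that
\[
\psi=1\text{ on }\partial\Omega,\qquad\int_\Omega\psi u^2\le\frac12,\qquad\|u\nabla\psi\|^2\le\frac1{2d^2}.
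\]

For Lipschitz $\varphi$, testing the eigenvalue equation with $u\varphi^2$ gives
\[
p^\beta_\Omega(u\varphi)=F(\beta)\|u\varphi\|^2-\|u\nabla\varphi\|^2 .
\]
Take $\varphi=1+\tau\kappa\psi$ with $\kappa:=Bd^2$. As $\tau\to0$,
\begin{align*}
F(\beta+\tau)-F(\beta)&\ge\frac{\tau B(1+\tau\kappa)^2-\tau^2\kappa^2\|u\nabla\psi\|^2}{\|u(1+\tau\kappa\psi)\|^2}\\
&=\tau B+\tau^2\Big(2\kappa B\Big(1-\int_\Omega\psi u^2\Big)-\kappa^2\|u\nabla\psi\|^2\Big)+O(\tau^3).
\end{align*}
Therefore $F''(\beta)\ge2\kappa B-\kappa^2/d^2=B^2d^2\ge\delta^2$. \qed

\subsection{Constructing a domain with a given profile}

We prove Theorem~\ref{thm1}(ii). Let $G(\beta)-2c\beta^2$ be convex for large $\beta$. Then $H(\beta):=G(\beta)-c\beta^2$ is eventually convex, and $H(\beta)/\beta\to\infty$. So at some large point $\beta_1$ it has a supporting line $l$ with $l(0)<0<l(\beta_1)$. Replacing $H$ by $l_+$ on $[0,\beta_1]$ does not change $G$ at infinity. We may therefore assume that $G\in\mathcal G(c,C_1)$ for some $C_1$.

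The functions $G_k(s):=k^{-8}G(k^4s)$ belong to the same class. Let $K$ be so large that Proposition~\ref{prop-fin} applies with $\eps:=K^{-1/2}<1$. Let $g_k$ be the $L$-Lipschitz function that it provides for $G_k$, and put
\[
h_k(x):=\eps k^{-4}g_k(k^4x/\eps),\qquad k\ge10 .
\]
The function $h_k$ is $L$-Lipschitz and supported in $[-k^{-3},k^{-3}]$. By scaling,
\[
F_{h_k}(\beta)=Kk^8F_{g_k}(\eps\beta/k^4)\le KG(\beta)\quad\text{for all }\beta>0,
\]
with equality at $\beta=k^4$.

Let $\Omega$ be given by Proposition~\ref{prop-glue}. The required upper bound is immediate. For $m\le k<m+j$ we have $|k^4-\beta|=O(\beta^{3/4})$. The estimate \eqref{eq-equi} and its analogue for the convex function $G$ then give $F_{h_k}(\beta)=KG(\beta)+O(\beta^{7/4})$, which proves the lower bound. \qed

\subsection{Slowly varying profiles}

We prove Theorem~\ref{thm2}. For $i\in\NN$ and $\lambda$ in the finite set $\Lambda_i:=\{1,1+\frac1i,1+\frac2i,\dots\}\cap[1,1+L^2]$, let $g_{i,\lambda}$ be given by Lemma~\ref{lem-tent} with $\delta=1/i$. Choose $M_i>1$ such that all $g_{i,\lambda}$ are supported in $[-M_i,M_i]$ and
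\[
F_{g_{i,\lambda}}(s)\le(1+1/i)s^2\quad\text{for }s\notin[1/M_i,M_i].
\]
Let $i=i(k)$ tend to infinity so slowly that, for all $k\ge k_0\ge10$,
\[
M_i\le k,\qquad|f(sk^4)-f(k^4)|\le1/i\quad\text{for }s\in[1/M_i,M_i].
\]
Let $\lambda_k$ be the largest element of $\Lambda_i$ not exceeding $f(k^4)$, and put $h_k(x):=k^{-4}g_{i,\lambda_k}(k^4x)$. These functions satisfy the assumptions of Proposition~\ref{prop-glue}. Let $\Omega$ be the resulting domain.

If $\beta/k^4\in[1/M_i,M_i]$, then \eqref{eq-lip} gives $F_{h_k}(\beta)/\beta^2\le\lambda_k\le f(\beta)+1/i$. For all other $\beta$ the same ratio is at most $1+1/i\le f(\beta)+1/i$. In addition, for each fixed $k$ it tends to $1$ as $\beta\to\infty$. Hence
\[
\sup_kF_{h_k}(\beta)/\beta^2\le f(\beta)+o(1).
\]
Conversely, $F_{h_k}(k^4)/k^8\ge f(k^4)-2/i(k)$. For $m\le k<m+j$ we have $k^4/\beta\to1$, so \eqref{eq-equi} gives $F_{h_k}(\beta)/\beta^2\ge f(\beta)-o(1)$. The asymptotics now follows from Proposition~\ref{prop-glue}. Finally, the function \eqref{eq-h} is $L$-Lipschitz, smooth for $x\ne0$, and $O(|x|^3)$ at the origin. This proves the assertions about the boundary. \qed

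\begin{proof}[Proof of Corollary~\ref{cor3}]
By continuity and \eqref{eq-known}, the accumulation points form a compact interval in $[1,\infty)$. To obtain a given interval $[A,B]$, apply Theorem~\ref{thm2} with $f(\beta)=A+(B-A)\sin^2\sqrt{\log(1+\beta)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

\subsection{Existence of the limit in dimensions two and three}

Let $N_z$ be the cone of outer normals of $\Omega$ at $z\in\partial\Omega$. Since $\beta(\Omega-z)\to\Pi_z$, Lemma~\ref{lem-blow}(a) gives
\[
\liminf_{\beta\to\infty}F_\Omega(\beta)/\beta^2\ge\sup_zF_{\Pi_z}(1).
\]
By Lemma~\ref{lem-blow}(b), it remains to show that $F_U(1)\le F_{\Pi_z}(1)$ whenever $z_k\to z$ and $\beta_k(\Omega-z_k)\to U$.

If $\beta_k|z_k-z|$ has a bounded subsequence, then $U$ is a translate of $\Pi_z$ and there is nothing to prove. So assume that $\beta_k|z_k-z|\to\infty$ and, passing to a subsequence, that
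\[
(z_k-z)/|z_k-z|\to e\in\overline{\Pi_z}.
\]
Almost every normal $\nu$ of $U$ is a limit of normals $\nu_k$ of $\Omega$ at points $z_k'=z_k+O(1/\beta_k)$. Hence $\nu\in N_z$, and so $\nu\cdot e\le0$. On the other hand, $\nu_k\cdot(z_k'-z)\ge0$ by convexity, and dividing by $|z_k-z|$ gives $\nu\cdot e\ge0$. Thus almost all normals of $U$ lie in $N:=N_z\cap e^\perp$. In particular $N\ne\{0\}$, so $e\in\partial\Pi_z$.

The closed convex cone $N$ contains no line, and \emph{its dimension is at most $n-1\le2$}. Its unit vectors therefore form a circular arc of length $\pi-2\theta$ with $\theta\in(0,\pi/2]$. If $\xi$ is the midpoint of this arc, then $\xi\cdot\nu\ge\sin\theta$ a.e.\ on $\partial U$. Lemma~\ref{lem-field} with $X=\xi/\sin\theta$ gives $F_U(1)\le1/\sin^2\theta$.

Finally, $N$ is the normal cone of $\Pi_z$ at $e$. So the tangent cone $W$ of $\Pi_z$ at $e$ is a wedge of opening $2\theta$ (a half-space if $\theta=\pi/2$). Lemma~\ref{lem-blow}(a), applied to $\beta(\Pi_z-e)\to W$, yields
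\[
F_{\Pi_z}(1)\ge F_W(1)=1/\sin^2\theta\ge F_U(1).
\]
This proves Theorem~\ref{thm3}(i). \qed

\subsection{Constructing a convex counterexample}

We use coordinates $(x_1,x_2,y,t)$ in $\RR^4$. The model domains are
\begin{align*}
W&:=\{10|x_1|<y\},\\
V_{y_0}&:=\{10|x_1|<y,\ |x_2|<y,\ y>y_0\},\qquad y_0\ge0 .
\end{align*}
The wedge $W$ has $F_W(1)=101$. Although $V_{y_0}\subset W$, we claim that
\begin{equation}\label{eq-57}
F_{V_{y_0}}(1)\le57\quad\text{for all }y_0\ge0 .
\end{equation}
Indeed, the field
\[
X:=\Big(\frac{9x_1}{2y},\ -\frac{9x_2}{2y},\ -6,\ 0\Big)
\]
is divergence free and satisfies $|X|^2<57$ in $V_{y_0}$. On the faces $10|x_1|=y$, $|x_2|=y$ and $y=y_0$, the product $X\cdot\nu$ equals $21/(2\sqrt{101})$, $3/(2\sqrt2)$ and $6$, respectively. All three numbers exceed $1$, so Lemma~\ref{lem-field} proves \eqref{eq-57} for $y_0>0$. For $y_0=0$ the same proof applies to functions vanishing near the line $\{x_1=x_2=y=0\}$. These are dense in $H^1(V_0)$, because the line has codimension three.

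Now let $t_k:=2^{-5^k}$, so that $t_{k+1}=t_k^5$, and define
\[
\rho(t):=\max\Big\{0,\ \sup_{k\ge1}\big(2t_kt-t_k^2-t_k^4\big)\Big\}.
\]
This function is convex, $1$-Lipschitz, and satisfies
\begin{equation}\label{eq-rho}
t^2-\rho(t)=\min\Big\{t^2,\ \inf_{k\ge1}\big((t-t_k)^2+t_k^4\big)\Big\}.
\end{equation}
Thus $0\le\rho(t)\le t^2$, and convexity gives $|\rho'(t)|\le4|t|$ a.e. The set
\[
\Omega:=\big\{10|x_1|<y-\rho(t),\quad|x_2|<y,\quad t^2<y<1\big\}
\]
is a bounded convex domain. We will show that
\begin{equation}\label{eq-gap}
\liminf_{\beta\to\infty}\frac{F_\Omega(\beta)}{\beta^2}\le57<101\le\limsup_{\beta\to\infty}\frac{F_\Omega(\beta)}{\beta^2}.
\end{equation}

\emph{A sequence with large values.} Take $\beta_k:=t_k^{-3}$ and $z_k:=(0,0,t_k^2,t_k)\in\partial\Omega$. By \eqref{eq-rho}, $0\le\beta_k(t_k^2-\rho(t_k))\le t_k\to0$, whereas $\beta_kt_k^2\to\infty$. The slopes of $t^2$ and $\rho(t)$ tend to zero as $t\to0$. So, after translation by $-z_k$ and dilation by $\beta_k$, the condition $10|x_1|<y-\rho(t)$ tends to $10|x_1|<y$, the condition $y>t^2$ tends to $y>0$, and the other conditions disappear. Hence $\beta_k(\Omega-z_k)\to W$, and Lemma~\ref{lem-blow}(a) gives the last inequality in \eqref{eq-gap}.

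\emph{A sequence with small values.} Take $\beta_k:=t_k^{-5}=1/t_{k+1}$. By Lemma~\ref{lem-blow}(b) it suffices to show that $F_U(1)\le57$ for every blow-up $U$ along $(\beta_k)$. Let $U$ arise from the points
\[
z_k=(x_{1,k},x_{2,k},y_k,\tau_k)\to z .
\]
After passing to a subsequence, one of the following two cases occurs.

\emph{Case 1: $\beta_k(y_k-\rho(\tau_k))\to\infty$.} By symmetry we may assume $x_{1,k}\ge0$. Then, for large $k$, the face $-10x_1=y-\rho(t)$ contains no point of the form $z_k+O(1/\beta_k)$. Put $z_*:=(0,0,\frac12,0)\in\Omega$ and $e_1:=(1,0,0,0)$, and let $\nu$ be the normal at a regular point $z'$ of one of the other faces.
\begin{itemize}
\item On the face $10x_1=y-\rho(t)$ we have $\nu\cdot e_1\ge10/\sqrt{102}$ and $\nu\cdot(z'-z_*)\ge0$.
\item On the remaining faces $\nu\cdot e_1=0$ and $\nu\cdot(z'-z_*)\ge1/3$, because the convex set $\{|x_2|<y,\ t^2<y<1\}$ contains the ball of radius $1/3$ about $z_*$.
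\end{itemize}
So the constant vector $\xi:=z-z_*+e_1$ satisfies $\xi\cdot\nu\ge1/3$ a.e.\ on $\partial U$. As $|\xi|^2\le(11/10)^2+1+1/4+1<4$, Lemma~\ref{lem-field} with $X=3\xi$ gives $F_U(1)\le36$.

\emph{Case 2: $\beta_k(y_k-\rho(\tau_k))$ is bounded.} Since $y_k\ge\tau_k^2$, the sequence $\beta_k(\tau_k^2-\rho(\tau_k))$ is bounded too. In \eqref{eq-rho} the terms with index at most $k$ are no smaller than $t_k^4$, and $\beta_kt_k^4\to\infty$. So for large $k$ these terms play no role at $t=\tau_k$, and
\[
\rho(\tau_k)\le2t_{k+1}|\tau_k|=2|\tau_k|/\beta_k .
\]
As $|\tau_k|\le1$, it follows that $\beta_k\tau_k^2$ is bounded. Then $\tau_k\to0$ and $\beta_k\rho(\tau_k)\to0$, and the sequences $\beta_ky_k$, $\beta_kx_{1,k}$, $\beta_kx_{2,k}$ are bounded. We may assume that $\beta_k\tau_k^2\to y_0\ge0$. Locally uniformly in $t$,
\[
\beta_k\,\rho(\tau_k+t/\beta_k)\to0,\qquad\beta_k(\tau_k+t/\beta_k)^2\to y_0 .
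\]
Therefore $U$ is a translate of $V_{y_0}$, and \eqref{eq-57} applies.

This proves \eqref{eq-gap}. For $n>4$ take the convex domain $\Omega\times(0,1)^{n-4}$. Separation of variables shows that this adds $(n-4+o(1))\beta^2$ to $F_\Omega(\beta)$, so the ratio still has no limit. \qed

\subsection{Concluding remarks}

To verify \eqref{eq-threshold}, note that the function $G(\beta)=\beta^2(1+A\sin(\gamma\log\beta))$ satisfies
\[
\min G''=2-|A|\sqrt{(1+\gamma^2)(4+\gamma^2)} .
\]
So $G$ is admissible exactly when \eqref{eq-threshold} holds. If $F_\Omega/G\to K>0$, then $q^{-2k}F_\Omega(q^k\beta)\to KG(\beta)$ as $k\to\infty$, where $q=e^{2\pi/|\gamma|}$. The uniform convexity from Theorem~\ref{thm1}(i) passes to this limit, so \eqref{eq-threshold} is necessary.

The Lipschitz constant in Theorem~\ref{thm2} is optimal. If $\partial\Omega$ is locally the graph of $L$-Lipschitz functions, then \eqref{eq-ims} and \eqref{eq-lip} give $F_\Omega(\beta)\le(1+L^2)\beta^2+C$. Theorem~\ref{thm2} also shows that, without convexity, tangent cones do not determine the asymptotics. All tangent cones of its planar domains are half-planes, yet the limit may fail to exist or may equal any number in $[1,\infty)$.

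We have not determined the exact set of factors $K$ that can occur in Theorem~\ref{thm1}(ii) for a general admissible function $G$.

\end{document}
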